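\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\tq}{\tilde q}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\vt}{\mathbf t}
\newcommand{\vu}{\mathbf u}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}
\title[Quantum modularity and the affine representation]
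{Quantum modularity of the colored Jones polynomials of the figure-eight knot, at the affine representation and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Murakami found the leading asymptotics of the $N$-dimensional colored Jones polynomial of the figure-eight knot at $\exp((u+2p\pi i)/N)$, for fixed $p$ and $u=\operatorname{arccosh}(3/2)$. We extend his formula to a transformation law under $\SL(2;\Z)$. It holds for every $u>0$ and every small $u$ with $\Re u>0$, which proves his quantum modularity conjecture for this knot when $\Re u>0$. The expansions are valid to all orders and for all $p=o(N)$. Near the affine representation they are given by the Airy function, and for non-real $u$ off the imaginary axis we obtain a law with two terms.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $J_N(K;q)$ denote the colored Jones polynomial of a knot $K$ attached to the irreducible $\mathfrak{sl}(2;\C)$-module of dimension $N$, divided by its value on the unknot. The volume conjecture \cite{Ka,MM} predicts the growth of $J_N(K;e^{2\pi i/N})$. Zagier's modularity conjecture \cite{Za} regards this prediction as one case of a transformation law under $\SL(2;\Z)$. For the figure-eight knot $\mathscr E$, that law was proved by Garoufalidis and Zagier \cite{GZ} and by Bettin and Drappeau \cite{BD}. This paper is about its deformation away from the unit circle. We write $J_N(q):=J_N(\mathscr E;q)$.

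Put $\kappa:=\operatorname{arccosh}(3/2)$. For $u\ge0$, let $\varphi=\varphi(u)$ be the solution of $\cosh\varphi=\cosh u-1/2$ that lies on the segment $[-\pi i/3,0]$ if $u\le\kappa$, and is positive if $u>\kappa$. Put
\[
 S_0(u):=u\varphi+\Li_2(e^{-u-\varphi})-\Li_2(e^{-u+\varphi}),
 \qquad S(u):=S_0(u)+2\pi iu,
\]
and, with principal branches of the powers,
\[
 H(u,\hbar):=
 \begin{cases}
 \dfrac{1}{2\sinh(u/2)}\Bigl(\dfrac{\pi}{\sinh\varphi}\Bigr)^{1/2}\hbar^{-1/2}e^{S(u)/\hbar}&(u\ne0,\kappa),\\[3mm]
 \dfrac{\Gamma(1/3)e^{\pi i/6}}{3^{1/6}}\,\hbar^{-2/3}e^{S(\kappa)/\hbar}&(u=\kappa).
 \end{cases}
\]
For small complex $u$ we use analytic continuation. The number $S(u)$ is determined by the Chern--Simons invariant of a representation of the knot group with meridian eigenvalues $e^{\pm u/2}$. At $u=\kappa$ this representation is affine, and $S(\kappa)=2\kappa\pi i$ \cite[\S6]{Maff}.

\begin{thm}[Murakami]\label{thm:old}
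Fix $u>0$ and an integer $p\ge1$, and put $\xi:=u+2p\pi i$. Then
\[
 J_N(e^{\xi/N})\underset{N\to\infty}{\sim}J_p(e^{4\pi^2N/\xi})\,H(u,\xi/N).
\]
\end{thm}

The affine case $u=\kappa$ is the main theorem of \cite{Maff}. The case $u<\kappa$ is in \cite{Mtor,Mmod}, and the case $u>\kappa$ is in \cite{Mreal}. For $\xi$ with small imaginary part, see \cite{Msmall}. Murakami proposed that Theorem~\ref{thm:old} is part of a modular law. His conjecture concerns all hyperbolic knots, and for $\mathscr E$ it reads as follows.

\begin{conj}[\cite{Mmod}]\label{conj}
Let $\eta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2;\Z)$ with $c>0$, and put
\begin{equation}\label{eq:X}
 X:=\frac{2N\pi i}{u+2p\pi i},\qquad
 \eta(X):=\frac{aX+b}{cX+d},\qquad
 \hbar:=\frac{2c\pi i}{cX+d}.
\end{equation}
If $u\in\C\setminus\pi i\mathbb Q$ is small, then there is a constant $C_\eta(u)$, independent of $p$, such that
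\[
 \frac{J_{cN+dp}(e^{2\pi i\eta(X)})}{J_p(e^{2\pi iX})}
 \underset{N\to\infty}{\sim}C_\eta(u)H(u,\hbar).
\]
\end{conj}

Since $J_N(q)=J_N(q^{-1})$, Theorem~\ref{thm:old} corresponds to $\eta=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. To our knowledge, no case with $c\ge2$ and $u\neq0$ has been proved before. Define
\begin{gather}
 \beta_j:=2\cosh\frac uc-2\cosh\frac{\varphi-2aj\pi i}{c},\qquad
 B(u):=\prod_{j=1}^{c}\beta_j^{\,j/c}\cdot\sum_{r=0}^{c-1}\beta_1\cdots\beta_r,\notag\\
 C_\eta(u):=\frac{\sinh(u/2)}{\sinh(u/2c)}\,B(u)\exp\Bigl(-\frac{d\,u\,S'(u)}{2c\pi i}\Bigr).\label{eq:C}
\end{gather}

\begin{thm}\label{thm:main}
Let $\eta\in\SL(2;\Z)$ with $c>0$. Let $u$ be any positive real number, or any sufficiently small complex number with $\Re u>0$. Then $C_\eta(u)\ne0$. With the notation \eqref{eq:X}, we have
\[
 \frac{J_{cN+dp}(e^{2\pi i\eta(X)})}{J_p(e^{2\pi iX})}
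 =C_\eta(u)H(u,\hbar)\times
 \begin{cases}1+O(p/N)&(u\ne\kappa),\\ 1+O\bigl((p/N)^{1/3}\bigr)&(u=\kappa)\end{cases}
\]
as $N/p\to\infty$, uniformly in $p\ge1$. At the affine representation,
\begin{equation}\label{eq:Ckappa}
 C_\eta(\kappa)=e^{-d\kappa/c}\sum_{r=0}^{c-1}\prod_{j=1}^{r}
 \Bigl(2\cosh\frac\kappa c-2\cos\frac{2aj\pi}{c}\Bigr).
\end{equation}
\end{thm}

Put $\zeta:=e^{-2a\pi i/c}$. The sum in \eqref{eq:Ckappa} is the value at $x=e^{\kappa/c}$ of
\[
 \mathcal A_\zeta(x):=\sum_{r=0}^{c-1}\sigma_r(x,\zeta),
 \qquad\text{where}\quad
 \sigma_k(x,q):=\prod_{j=1}^{k}(x+x^{-1}-q^j-q^{-j}).
\]
Up to normalization, $\mathcal A_\zeta$ is the Akutsu--Deguchi--Ohtsuki invariant of $\mathscr E$ (see \cite{Wi}; we do not use this). It equals $1$ when $c=1$, so it does not show up in Theorem~\ref{thm:old}.

Theorem~\ref{thm:main} is the leading term of a finer result, which allows any color $M$. For positive integers $M,p$ and for $u\in\C$, put
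\begin{equation}\label{eq:param}
\begin{gathered}
 \xi:=u+2p\pi i,\qquad \hbar:=\frac{c\xi}{M},\qquad \nu:=M-dp\in\Z/c\Z,\\
 q:=\zeta e^{\hbar/c^2},\qquad \tq:=e^{2d\pi i/c}e^{4\pi^2/\hbar}.
\end{gathered}
\end{equation}
Thus $q=e^{-2\pi i\eta(X)}$ and $\tq=e^{-2\pi iX}$ for $X=2\pi i/\hbar-d/c$. Replacing $u$ with $-\bar u$ conjugates both $J_M(q)$ and $J_p(\tq)$, so we only consider $\Re u\ge0$. The functions $\varphi$ and $S$ continue from $(0,\kappa)$ to the slit half-strip
\[
 \Pi:=\{u\in\C\mid\Re u>0,\ |\Im u|<2\pi\}\setminus[\kappa,\infty),
\]
and their values on $(\kappa,\infty)$ are the limits from below. We will construct formal series
\[
 \Psi_\nu(u)=\hbar^{-1/2}e^{S(u)/\hbar}\sum_{n\ge0}\psi_{\nu,n}(u)\hbar^n\qquad(\nu\in\Z/c\Z).
\]
The coefficients depend only on $\eta,\nu,n$ and $u$. They are holomorphic in $\Pi$, continue across $(\kappa,\infty)$ from below, and have at most simple poles at $0$. Let $\Psi^{[L]}_\nu$ be the sum over $n<L$. We write $f\approx\Psi_\nu(u)$ if $f-\Psi^{[L]}_\nu(u)=O(\hbar^{L-1/2}e^{S(u)/\hbar})$ for every $L$. For a linear combination of such series, the error bounds are multiplied by the absolute values of the coefficients and added. Finally, put
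\[
 K_p(q):=\sum_{k=0}^{p-1}\sigma_k(q^p,q)\,(q^{k+1}-q^p).
\]

\begin{thm}\label{thm:full}
With the notation \eqref{eq:param}, the following hold as $M/p\to\infty$, uniformly in $p\ge1$ and locally uniformly in $u$.
\begin{enumerate}
\item For $u$ in a complex neighborhood of $(0,\kappa)\cup(\kappa,\infty)$,
\[
 J_M(q)\approx J_p(\tq)\Psi_\nu(u),
\]
where near $(\kappa,\infty)$ the series is continued from below.
\item For $u$ in a fixed disk around $\kappa$, and for every $L$,
\begin{multline*}
 \frac{J_M(q)}{J_p(\tq)}=2\pi e^{\pi i/6}\,\tq^{\,p}\,\hbar^{-2/3}
 \Bigl\{\Ai(z)\Bigl(\sum_{n<L}\mathsf a_{\nu,n}(u)\hbar^n+O(\hbar^L)\Bigr)\\
 +\hbar^{1/3}\Ai'(z)\Bigl(\sum_{n<L}\mathsf b_{\nu,n}(u)\hbar^n+O(\hbar^L)\Bigr)\Bigr\},
\end{multline*}
where $z:=e^{2\pi i/3}\hbar^{-2/3}\mu(u)$. The functions $\mu,\mathsf a_{\nu,n},\mathsf b_{\nu,n}$ are holomorphic, with $4\mu^3=9S_0^2$, $\mu'(\kappa)=\sqrt5$ and $\mathsf a_{\nu,0}(\kappa)=\mathcal A_\zeta(\zeta^\nu e^{\kappa/c})$.
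\item For $\Re u>0$ and $0<\Im u<2\pi$,
\[
 J_M(q)\approx J_p(\tq)\Psi_\nu(u)+J_{p+1}(\tq)\Psi_{\nu-d}(u-2\pi i).
\]
\item For $u$ in a fixed disk around $0$ with $\Re u\ge0$, and for every $L$,
\[
 J_M(q)=(1-\tq^{-p})J_p(\tq)\Psi_\nu^{[L]}(u)
 +O\Bigl(\hbar^{L-3/2}e^{S(u)/\hbar}\bigl(1+|J_p(\tq)|+|K_p(\tq)|\bigr)\Bigr).
\]
At $u=0$ the main term is defined by continuity.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (i)--(iii) cover every root of unity $\zeta$ and every $\xi$ with $\Re\xi\ne0$ and $\Im\xi\ge2\pi$. By Proposition~\ref{prop:lower}, $J_{p+1}(\tq)$ may be replaced with $\tq^{\,2p}J_p(\tq)$ in (iii), so there too the expansion of $J_M(q)/J_p(\tq)$ depends only on $u$, $\nu$ and $\hbar$. Purely imaginary $\xi$ are treated only near $2\pi i\Z$.
\end{rem}

\begin{rem}
If $u=0$ and $\nu=0$, then $\sigma_k(\tq^{\,p},\tq)\ge0$, so $1+|K_p(\tq)|\le3J_p(\tq)$, and (iv) recovers the theorem of \cite{GZ,BD}. If $u\notin\pi i\mathbb Q$ is small and purely imaginary, take $p=1$, so that $J_p=1$ and $K_p=0$. Then (iv) multiplies the right-hand side of Conjecture~\ref{conj}, with the constant \eqref{eq:C}, by $1-e^{2\pi iX}+o(1)$, which has no limit. So the condition $\Re u>0$ cannot be relaxed to $\Re u\ge0$. For $c=1$, an oscillation on the imaginary axis was already observed in \cite{MY}.
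\end{rem}

The proofs of Theorem~\ref{thm:old} cut the colored Jones polynomial into $p$ sums and apply the Poisson summation formula to each. When $p$ is unbounded, the terms of $J_p(\tq)$ may cancel, and the errors of this method are no longer under control. We use instead an exact formula with three contour integrals, together with a lower bound for $J_p(\tq)$. The use of an integral with an extra denominator follows \cite{GGMW}, and the occurrence of a second invariant $K_p$ is in the spirit of the refined modularity of \cite{GZ}.

Section~\ref{sec:dilog} treats a quantum dilogarithm attached to $\eta$, and Section~\ref{sec:Jones} the properties of $J_N$ that we need. The exact formula is proved in Section~\ref{sec:integral}. In Section~\ref{sec:saddle} we apply the saddle point method and prove Theorem~\ref{thm:main} and parts (i), (ii), (iv) of Theorem~\ref{thm:full}. Part (iii) is proved in Section~\ref{sec:rec}. Appendix~\ref{sec:lower} contains the proof of the lower bound.

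\section{Quantum dilogarithm}\label{sec:dilog}

We use the notation \eqref{eq:param}, and assume that $\alpha:=\arg\hbar$ lies in $(0,\pi/2)$. Then $|q|>1$ and $|\tq|>1$. Implied constants never depend on $M$ or $p$.

On the group $\C\times\Z/c\Z$, with elements $\vt=(t,r)$, consider the characters
\[
 y(\vt):=\zeta^re^{t/c},\qquad \ty(\vt):=e^{-2r\pi i/c}e^{2\pi it/\hbar}.
\]
Put $\ve:=(\hbar/c,1)$ and $\vf:=(2\pi i,d)$. Since $ad\equiv1\pmod c$, we have
\[
 \ker y=\Z\vf,\qquad\ker\ty=\Z\ve,\qquad y(\ve)=q,\qquad\ty(\vf)=\tq^{-1}.
\]
With $(w;Q)_\infty:=\prod_{j\ge0}(1-wQ^j)$, define
\[
 \Phi(\vt):=\frac{(y;q^{-1})_\infty}{(\tq^{-1}\ty;\tq^{-1})_\infty}.
\]
For $c=1$ this is Faddeev's quantum dilogarithm \cite{Fa}. Versions for $c>1$ appear in \cite{AK,Di}. The definition gives
\begin{equation}\label{eq:FE}
 \Phi(\vt)=(1-y)\Phi(\vt-\ve)=(1-\ty)\Phi(\vt-\vf).
\end{equation}
It also shows that the zeros of $\Phi$ are the points $k\ve+m\vf$ with $k,m\ge0$, and that its poles are the points $k\ve+m\vf$ with $k,m\le-1$. All of them are simple.

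Let $\Lambda$ be the closed cone spanned by $e^{i\alpha}$ and $i$. As $\eps\to0$, the sets
\[
 \Sigma_{\alpha,\eps}:=\{-is+\rho e^{i\theta}\mid
 \eps\le s\le2\pi-\eps,\ -\pi/2+\eps\le\theta\le\alpha-\eps,\ \rho\in\R\}
\]
exhaust the complement of $\Lambda\cup(-2\pi i-\Lambda)$. Let $\cL(t)$ be the continuation of $\Li_2(e^t)$ from the left half-plane through the segment $(-2\pi i,0)$. Explicitly,
\begin{equation}\label{eq:L}
 \cL(t)=-\Li_2(e^{-t})-\frac{\pi^2}{6}-\frac{(t+\pi i)^2}{2}\qquad(\Re t>0).
\end{equation}
It tends to $\pi^2/6$ at $t=0$ and at $t=-2\pi i$.

\begin{lem}\label{lem:dilog}
Fix $\eps>0$ and $L\ge2$. Uniformly in $\alpha$ and in $t\in\Sigma_{\alpha,\eps}$, we have
\[
 \Phi(\vt)=\exp\Bigl(-\frac{\cL(t)}{\hbar}
 +\sum_{j=0}^{c-1}\Bigl(\frac12-\frac jc\Bigr)\log(1-\zeta^{-j}y)
 +\sum_{n=1}^{L-1}\phi_n(y)\hbar^n+O(\hbar^L)\Bigr).
\]
The logarithms are principal for $\Re t<0$ and are continued like $\cL$. Each $\phi_n$ is a rational function whose poles on the Riemann sphere satisfy $y^c=1$.
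\end{lem}

\begin{proof}
Put $h:=\hbar/c$ and
\[
 \Phi_h(w):=\frac{(e^w;e^{-h})_\infty}{(e^{2\pi i(w+2\pi i)/h};e^{-4\pi^2/h})_\infty}.
\]
For $0\le j<c$, choose $0\le l_j<c$ with $l_j\equiv a(r-j)\pmod c$, and put $w_j:=(t-2l_j\pi i)/c$. Then $e^{w_j}=\zeta^{-j}y$ and
\[
 \Phi_h(w_j-jh/c)=\frac{(q^{-j}y;q^{-c})_\infty}{(\tq^{\,l_j-c}\ty;\tq^{-c})_\infty}.
\]
Hence $\Phi(\vt)=\prod_j\Phi_h(w_j-jh/c)$. Moreover $w_j\in\Sigma_{\alpha,\eps/c}$.

Let $w=-is+\rho e^{i\theta}\in\Sigma_{\alpha,\eps/c}$ and $0\le\vartheta<1$. Faddeev's integral representation reads
\[
 \log\Phi_h(w-\vartheta h)=\int\frac{e^{vw}}{v(1-e^{-2\pi iv})}\cdot\frac{e^{-\vartheta vh}}{1-e^{-vh}}\,dv.
\]
The path is the line $ie^{-i\theta}\R$, oriented upward and indented to the right of $0$. (For $\rho\ll0$, the residues at $v=n$ and $v=2n\pi i/h$, $n\ge1$, give the two infinite products.)

On this line, $|e^{vw}|$ does not depend on $\rho$, and the first factor decays exponentially at a uniform rate. Also $vh$ makes an angle at least $\eps/c$ with the imaginary axis. Therefore, on the whole line,
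\[
 \frac{e^{-\vartheta vh}}{1-e^{-vh}}=\sum_{n=0}^{L}\frac{B_n(1-\vartheta)}{n!}(vh)^{n-1}+O(|vh|^L),
\]
where $B_n$ is the Bernoulli polynomial. The remainder cancels the double pole of the first factor at $0$, so it can be integrated along the straight line, and it contributes $O(h^L)$. By residues, the $n$-th term contributes $-B_n(1-\vartheta)h^{n-1}\Li_{2-n}(e^w)/n!$. It remains to sum over $j$ and to use $\sum_j\Li_2(\zeta^{-j}y)=\Li_2(y^c)/c$ for $|y|<1$.
\end{proof}

\section{The colored Jones polynomial}\label{sec:Jones}

In this section $q$ is a free variable. The formula of Habiro and Le (see \cite[Theorem~5.1]{Mas}) is
\[
 J_m(q)=\sum_{k=0}^{m-1}\sigma_k(q^m,q).
\]
The terms with $k\ge m$ vanish. Put $J_m^\pm:=\sum_k\sigma_k(q^m,q)q^{\pm(k+1)}$; such sums are called descendants in \cite{GK}. Then $K_m=J_m^+-q^mJ_m$. The following lemma is a form of the known recurrence for $J_m$ \cite{GL}.

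\begin{lem}\label{lem:rec}
There are rational functions $R_0,R_1,R_2$ of $(x,q)$, regular where $|x|>1=|q|$, such that
\[
 J_{m+1}=R_0(q^m,q)J_m+R_1(q^m,q)J_{m-1}+R_2(q^m,q)\qquad(m\ge2).
\]
\end{lem}

\begin{proof}
Summing $\sigma_{k+1}=(x+x^{-1}-q^{k+1}-q^{-k-1})\sigma_k$ at $x=q^m$ gives
\begin{equation}\label{eq:c1}
 J_m^++J_m^-=(q^m+q^{-m}-1)J_m+1.
\end{equation}
The factorization $\sigma_k(x,q)=x^k\prod_{j=1}^k(1-q^j/x)(1-q^{-j}/x)$ gives
\[
 (1-q^{-1}x^{-1})\sigma_{k+1}(qx,q)=(1-x^{-1})(xq^{k+1}+x^{-1}q^{-k-2}-1-q^{-1})\sigma_k(x,q).
\]
Summing this at $x=q^{\pm m}$, we get
\begin{equation}\label{eq:c2}
 (1-q^{-1}x^{-1})(J_{m\pm1}-1)=(1-x^{-1})\bigl(xJ_m^++q^{-1}x^{-1}J_m^--(1+q^{-1})J_m\bigr).
\end{equation}
With the upper sign this also holds for $m=1$. Solve \eqref{eq:c1} and the lower sign of \eqref{eq:c2} for $J_m^\pm$, and substitute in the upper sign. Apart from monomials, the only denominators are $1-q^m$, $1-q^{2m-1}$ and $1-q^{m+1}$.
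\end{proof}

\begin{prop}\label{prop:lower}
If $p\ge1$ and $|q^p|$ exceeds a certain absolute constant, then
\[
 |J_p(q)|\ge\tfrac12,\qquad|K_p(q)|\le18|J_p(q)|,\qquad
 J_{p+1}(q)=q^{2p}J_p(q)\bigl(1+O(q^{-p})\bigr),
\]
with an absolute implied constant.
\end{prop}

The two inequalities are proved in Appendix~\ref{sec:lower}. They give $J_p^+=q^pJ_p+O(J_p)$, and then $J_p^-=O(J_p)$ by \eqref{eq:c1}. So the last assertion follows from \eqref{eq:c2}.

In the setting \eqref{eq:param} we have
\begin{equation}\label{eq:large}
 \log|\tq^{\,p}|=\frac{4\pi^2p\Re u}{|\xi|\,|\hbar|}.
\end{equation}
Hence, for $u$ in a compact subset of the right half-plane, $\tq^{\,p}$ is exponentially large in $1/|\hbar|$ uniformly in $p$, and Proposition~\ref{prop:lower} applies to $\tq$.

\section{An integral formula}\label{sec:integral}

We return to the setting of Section~\ref{sec:dilog}. Put $\vu:=M\ve-p\vf=(u,\nu)$ and
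\[
 x:=y(\vu)=q^M=\zeta^\nu e^{u/c},\qquad
 \tx:=\ty(\vu)=\tq^{\,p}=e^{-2\nu\pi i/c}e^{2\pi iu/\hbar}.
\]
The character $\chi(\vt):=\zeta^{\nu r}e^{ut/\hbar}$ satisfies $\chi(\ve)=x$ and $\chi(\vf)=\tx$. Define
\[
 G(\vt):=\frac{\chi(\vt)\,\Phi(\vt-\vu)}{\Phi(-\vt-\vu-\ve-\vf)},\qquad
 g(\vt):=\frac{G(\vt)}{1-\ty/\tx}
 =\chi(\vt)\Bigl(1-\frac1{xy}\Bigr)\frac{\Phi(\vt-\vu-\vf)}{\Phi(-\vt-\vu-\vf)}.
\]
From \eqref{eq:FE} we obtain
\begin{equation}\label{eq:G}
 \frac{G(\vt)}{G(\vt-\ve)}=\frac{g(\vt)}{g(\vt-\ve)}=x+x^{-1}-y-y^{-1},\qquad
 \frac{G(\vt)}{G(\vt-\vf)}=\tilde P(\ty),
\end{equation}
where $\tilde P(Y):=\tx+\tx^{-1}-Y-Y^{-1}$. The point $-\vu$ is neither a zero nor a pole of $\Phi$, so \eqref{eq:FE} also gives the value $G(-\vf)$. With \eqref{eq:G}, we find
\begin{equation}\label{eq:values}
 G(k\ve-\vf)=\frac{1-x^{-1}}{\tx-1}\,\sigma_k(x,q)\qquad(k\ge0).
\end{equation}

Put
\begin{align*}
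 V(t)&:=ut-\cL(t-u-2\pi i)+\cL(-t-u-2\pi i),\\
 \hat V(t)&:=ut-\cL(t-u)+\cL(-t-u-2\pi i).
\end{align*}
By Lemma~\ref{lem:dilog} there is an asymptotic expansion
\begin{equation}\label{eq:gexp}
 g(\vt)\sim e^{V(t)/\hbar}\sum_{n\ge0}A_n(t,r)\hbar^n
\end{equation}
outside four cones. Two of them, $u-\Lambda$ and $-u-2\pi i-\Lambda$, contain the poles of $g$. The other two, $-u+\Lambda$ and $u+2\pi i+\Lambda$, contain its zeros. Similarly, $G$ has an expansion with exponent $\hat V/\hbar$ outside the cones $\pm u-2\pi i-\Lambda$ and $\pm u+\Lambda$, which contain its poles and its zeros respectively. The two formal expansions agree for $\Re t<\Re u$. For $|\Re t|<\Re u$ we have, with principal branches,
\begin{gather}
 V(t)=\hat V(t)=ut+\Li_2(e^{-u-t})-\Li_2(e^{-u+t}),\label{eq:V}\\
 A_0(t,r)=\zeta^{\nu r}\prod_{j=1}^{c}\Bigl[\Bigl(1-\frac{\zeta^jy}{x}\Bigr)\Bigl(1-\frac{1}{\zeta^jxy}\Bigr)\Bigr]^{j/c-1/2}.\label{eq:A0}
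\end{gather}

Fix $\alpha_0\in(0,\pi/2]$, and let $\alpha$ be close to $\alpha_0$. By a \emph{contour} we mean a simple path, oriented from left to right, whose two ends are rays with directions $-e^{i\alpha_0/2}$ and $-ie^{i\alpha_0/2}$. By \eqref{eq:L}, both $V$ and $\hat V$ equal $\pm t^2/2+O(|t|)$ as $\Re t\to\pm\infty$. By Lemma~\ref{lem:dilog}, the functions $ge^{-V/\hbar}$ and $Ge^{-\hat V/\hbar}$ are bounded by $e^{O(|t|)}$ far out in small sectors around these directions, uniformly in $\hbar$. So $g$ and $G$ have Gaussian decay there. We write $\int_CF:=\sum_{r\in\Z/c\Z}\int_CF(t,r)\,dt$.

\begin{prop}\label{prop:exact}
Let $0\le k_0\le M$. Let $C_+$ be a contour above the poles of $g$. Let $C_-$ be a contour above the poles of $G$, which passes above $-2\pi i+k\hbar/c$ for all integers $k<k_0$ and below it for $k\ge k_0$. Then
\[
 J_M(q)=\sum_{k=0}^{k_0-1}\sigma_k(x,q)+\frac{\tx-1}{\hbar(1-x^{-1})}
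 \Bigl(J_p(\tq)\int_{C_+}g+K_p(\tq)\int_{C_-}G-\int_{C_-}\frac{G}{1-\ty/\tq}\Bigr).
\]
\end{prop}

\begin{proof}
Put $\tilde\sigma_m:=\sigma_m(\tx,\tq)$ and
\[
 R(Y):=\sum_{m=0}^{p-1}\frac{\tilde\sigma_m}{1-Y\tq^{-m-1}}-\frac{J_p(\tq)}{1-Y/\tx}.
\]
Apply the identity
\[
 \frac{\tilde P(W)}{1-W/w}=\frac{\tilde P(w)}{1-W/w}+w-\frac1W
\]
with $W=Y/\tq$, and with $w=\tq^{\,m+1}$ or $w=\tx$. Since $\tilde\sigma_m\tilde P(\tq^{\,m+1})=\tilde\sigma_{m+1}$ and $\tilde P(\tx)=0$, the sum telescopes, and the terms with $1/W$ cancel:
\[
 \tilde P(Y/\tq)R(Y/\tq)-R(Y)=K_p(\tq)+\frac{J_p(\tq)}{1-Y/\tx}-\frac1{1-Y/\tq}.
\]
By \eqref{eq:G}, the function $F:=G\cdot R(\ty)$ therefore satisfies
\begin{equation}\label{eq:cob}
 F(\vt+\vf)-F(\vt)=J_p(\tq)g(\vt)+K_p(\tq)G(\vt)-\frac{G(\vt)}{1-\ty/\tq}.
\end{equation}

The denominators in $R(\ty)$ vanish simply at $k\ve-m\vf$ for $k\in\Z$ and $1\le m\le p$, and $G$ vanishes at these points when $k\ge M$. So the poles of all functions in \eqref{eq:cob} lie in a translate of $-\Lambda$. Integrate \eqref{eq:cob} along a contour above this translate. The left-hand side gives $0$ by Cauchy's theorem.

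On the right-hand side, lower the contour to $C_+$ in the first term and to $C_-$ in the other two. Poles are crossed only in the last term, at $k\ve-\vf$ with $k_0\le k<M$. The residue of $1/(1-\ty/\tq)$ there is $-\hbar/(2\pi i)$. Hence the upper integral of $G/(1-\ty/\tq)$ exceeds the lower one by $\hbar\sum_{k=k_0}^{M-1}G(k\ve-\vf)$. Now use \eqref{eq:values}.
\end{proof}

\section{Saddle point method}\label{sec:saddle}

Fix a real number $u_0\ge0$. If $u$ is close to $u_0$, then $\alpha=\arg(u+2p\pi i)$ is close to the compact interval $[\arg(u_0+2\pi i),\pi/2]$, uniformly in $p$. So it is enough to fix $\alpha_0$ in this interval and to prove uniform estimates for $(u,\alpha)$ near $(u_0,\alpha_0)$, with $\Re u>0$. We choose the contours at $(u_0,\alpha_0)$. Note that $u_0\sin\alpha_0\ge2\pi\cos\alpha_0$.

Let $U$ and $\hat U$ be the real parts of $e^{-i\alpha_0}V$ and $e^{-i\alpha_0}\hat V$ at $u=u_0$, and put $U_0:=\Re\bigl(e^{-i\alpha_0}S_0(u_0)\bigr)$. The function $\hat U$ is continuous on the strip $-2\pi\le\Im t\le0$. We use the following paths.
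\begin{itemize}
\item The polygonal line $\Gamma_+$ has vertices $-\pi i$, $0$, $u_0$.
\item The polygonal line $\Gamma_-$ has vertices $-\pi i$, $-2\pi i$, $u_0-2\pi i$.
\item The \emph{left tail} runs from $-\pi i$ to $-u_0-2-\pi i$, and then in the direction $-e^{i\alpha_0/2}$.
\item For $u_0\le\Re t_0\le u_0+2$, the \emph{right tail} from $t_0$ runs in the direction $-ie^{i\alpha_0}$ up to the line $\Re t=u_0+2$, and then in the direction $-ie^{i\alpha_0/2}$.
\end{itemize}

\begin{lem}\label{lem:heights}
\begin{enumerate}
\item We have $\hat U\le U_0$ on $\Gamma_+$, and $\varphi(u_0)$ is the only critical point of $\hat V$ there. Moreover $U_0\ge0$. If $u_0<\kappa$, then $U_0>0$, and the value $U_0$ is taken on $\Gamma_+$ only at $\varphi(u_0)$.
\item We have $\hat U<U_0$ on $\Gamma_-$.
\item The function $\hat U$ does not increase along the left tail.
\item Along the right tail from $t_0$, the function $U$ does not increase if $\Im t_0\le\pi$, and $\hat U$ does not increase if $\Im t_0\le-\pi$.
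\end{enumerate}
\end{lem}

\begin{proof}
In this proof we write $u,\alpha$ for $u_0,\alpha_0$. Both $V'$ and $\hat V'$ are logarithms of
\[
 P(t):=2\cosh u-2\cosh t.
\]
The derivative of $U$ in the direction $e^{i\theta}$ is $\Re(e^{i(\theta-\alpha)}V')$, and likewise for $\hat U$.

(i) Along $\Gamma_+$, the function $P$ decreases strictly from $2\cosh u+2$ to $0$, and equals $1$ at $\varphi$. There $\hat V'=\log P$ is real, so the derivative of $\hat U$ is $\sin\alpha\log P$ on the vertical part and $\cos\alpha\log P$ on the horizontal part. The claims follow, because $\hat V(\varphi)=S_0(u)$ and $\hat V(0)=0$.

(ii) The function $s\mapsto\hat U(-is)$ has derivative $-\sin\alpha\log P(-is)$, so it is convex on $[\pi,2\pi]$. By \eqref{eq:V}, its values at the endpoints are $-\pi u\sin\alpha$ and $-2\pi u\sin\alpha$. Both are less than $U_0$ by (i). If $u>0$ and $0\le t\le u$, then $\hat U(t-2\pi i)=\hat U(t)-2\pi u\sin\alpha<U_0$.

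(iii), (iv) For $\Re t>u$, formula \eqref{eq:L} gives
\[
 V'(t)=t-\pi i+\log(1-e^{u-t})+\log(1-e^{-u-t}),\qquad\hat V'(t)=V'(t+2\pi i).
\]
In this half-plane $V''=\frac12\coth\frac{t-u}2+\frac12\coth\frac{t+u}2$ has positive real part, so $\Im V'$ has the sign of $\Im t-\pi$. Since $V'$ is even, $\Im V'\ge0$ when $\Re t<-u$ and $\Im t\le-\pi$. Also $\Re V'=\log|P|>0$ when $|\Re t|\ge u+2$.

On the two parts of the left tail, the derivative of $\hat U$ is
\[
 -\cos\alpha\log P\qquad\text{and}\qquad-\cos\tfrac\alpha2\Re V'-\sin\tfrac\alpha2\Im V'.
\]
On the two parts of a right tail, the derivative of $U$ is
\[
 \Im V'\qquad\text{and}\qquad\cos\tfrac\alpha2\Im V'-\sin\tfrac\alpha2\Re V'.
\]
None of these is positive. The same argument applies to $\hat U$ on a right tail.
\end{proof}

Call a quantity \emph{negligible} if, for some $\eps'>0$, it is $O(e^{(U_0-\eps')/|\hbar|})$ uniformly for $(u,\alpha)$ near $(u_0,\alpha_0)$. Suppose that a closed part of a contour avoids the four cones of $g$ at $(u_0,\alpha_0)$, and that $U<U_0$ on it. Then the integral of $g$ over this part is negligible, by \eqref{eq:gexp} and the Gaussian decay. The same holds for $G$ and $\hat U$.

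Put $Z:=\int_{C_+}g$.

\begin{lem}\label{lem:reduce}
The difference
\[
 J_M(q)-\frac{\tx-1}{\hbar(1-x^{-1})}J_p(\tq)Z
\]
is $|\tx|\bigl(1+|K_p(\tq)|\bigr)$ times a negligible quantity.
\end{lem}

\begin{proof}
Take a small $\eps>0$. Let $C_-$ come in along the left tail as far as $-\eps-\pi i$, go straight to $-\eps-(2\pi-\eps)i$ and then to $u_0+\eps-(2\pi-\eps)i$, and leave along the right tail. It avoids the four cones of $G$ and passes above the poles. By Lemma~\ref{lem:heights} and continuity, $\hat U<U_0$ on $C_-$.

This contour meets the line $-2\pi i+\hbar\R$ once, transversally, on the segment with $\Im t=-2\pi+\eps$. Move that segment by $O(\hbar)$ so that the crossing is at $-2\pi i+(k_0-\frac12)\hbar/c$ with $k_0\in\Z$. Then $|1-\ty/\tq|$ is bounded below on $C_-$. So both integrals over $C_-$ in Proposition~\ref{prop:exact} are negligible.

Next, $k_0=O(\eps/|\hbar|)$ and $|\sigma_k(x,q)|\le(4|x|)^k$ for $k\le M$. So the finite sum is at most $e^{O(\eps)/|\hbar|}$. On the other hand, $|\hbar|\log|\tx|+U_0$ is close to $2\pi u_0\sin\alpha_0+U_0>0$. For small $\eps$, the finite sum is thus $|\tx|$ times a negligible quantity.

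Finally, we have
\begin{equation}\label{eq:pref}
 \frac{\tx-1}{1-x^{-1}}=O(\tx/\hbar).
\end{equation}
This is clear unless $u_0=0$ and $\nu=0$. In that case it follows from $|1-e^{-w}|\le|w|$ for $w=2\pi iu/\hbar$, which has $\Re w\ge0$.
\end{proof}

\begin{lem}\label{lem:local}
Up to a negligible quantity, $Z$ is the integral of $g$ {\rm(}of $G$, if $u_0=0${\rm)} along a short arc through $\varphi(u_0)$, whose endpoints lie in valleys of this saddle point, that is, in local components of $\{\hat U<U_0\}$.

If $u_0\ne\kappa$, the two valleys are opposite, and the arc ends in the valley with direction $e^{i\alpha_0/2}(\sinh\varphi(u_0))^{-1/2}$. If $u_0=\kappa$, the arc runs from the valley with direction $e^{i(\alpha_0-2\pi)/3}$ to the valley with direction $e^{i\alpha_0/3}$.
\end{lem}

\begin{proof}
First let $u_0>0$. Choose a small $\eps>0$ such that $|P|<1$ within distance $2\eps$ of $u_0$. In this disk $U$ decreases strictly in the direction $e^{i\alpha_0}$. Let $C_+$ come in along the left tail, follow $\Gamma_+$ up to $u_0-\eps$, go straight to $u_0-\eps+\eps e^{i\alpha_0}$ and then to $u_0+\eps e^{i\alpha_0}$, and leave along the right tail. Since $u_0\sin\alpha_0\ge2\pi\cos\alpha_0$, it avoids the four cones of $g$ and passes above the poles.

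By Lemma~\ref{lem:heights}, $U\le U_0$ on $C_+$, with equality only on $\Gamma_+$. Push the bounded part of $C_+$ along $-\operatorname{grad}U$ for a short time. Then $U<U_0$ everywhere on it except at $\varphi(u_0)$.

If $u_0\ne\kappa$, then $V''(\varphi)=-2\sinh\varphi$. The stated direction has argument $\alpha_0/2$ for $u_0>\kappa$ and $\alpha_0/2+\pi/4$ for $u_0<\kappa$. In both cases it is within $\pi/4$ of the direction of $\Gamma_+$ at $\varphi$. If $u_0=\kappa$, then $V=-t^3/3+O(t^5)$. The edges of $\Gamma_+$ at $0$ have arguments $-\pi/2$ and $0$, which are within $\pi/6$ of $(\alpha_0-2\pi)/3$ and $\alpha_0/3$. This identifies the valleys.

Now let $u_0=0$. Then $\alpha_0=\pi/2$, and all the cones lie on the imaginary axis. Let $C_+$ come in along the left tail as far as $-\eps-\pi i$, go straight to $-\eps+\eps i$ and then to $\eps+\eps i$, and leave along the right tail. On the segment $[-\eps+\eps i,\eps+\eps i]$, which crosses the cone $\Lambda$, we first substitute
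\[
 \frac1{\Phi(-\vt-\vu-\vf)}=\frac{1-(\tx\ty)^{-1}}{\Phi(-\vt-\vu)},
 \qquad|\tx\ty|^{-1}\le e^{O(\eps)/|\hbar|},
\]
and then apply Lemma~\ref{lem:dilog}. Recall that $\cL$ has the same limit at $0$ and $-2\pi i$, and that $U_0>0$. So for small $\eps$ the part of $C_+$ within $2\eps$ of the origin is negligible. By Lemma~\ref{lem:heights}, so are the two tails.

There remains the segment $I:=[-\eps-\pi i,-\eps-\eps i]$. In the strip $-2\pi<\Im t<0$ we have $\hat V'=2\log(2i\sinh(t/2))$ at $u=0$, and $2i\sinh(t/2)$ has positive real part. Hence $|\Im\hat V'|<\pi$, and so $\hat U\le U_0+\pi\eps$ on $I$. For $(u,\alpha)$ near $(0,\pi/2)$, we also have $|\ty/\tx|\le e^{-3\pi\eps/(2|\hbar|)}$ on $I$. Therefore $\int_I(g-G)$ is negligible. In $\int_IG$ we move the path to the imaginary axis. The two connecting segments are negligible because $\hat U(0)=\hat U(-\pi i)=0$. Lemma~\ref{lem:heights}~(i) now finishes the proof as before.
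\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full} {\rm(i)} and {\rm(iv)}]
Let $u_0\ne\kappa$. By Lemma~\ref{lem:local}, the ordinary saddle point method \cite[Chapter~4]{Ol} applies to \eqref{eq:gexp}. It gives, uniformly for $(u,\alpha)$ near $(u_0,\alpha_0)$,
\[
 Z\sim\hbar^{1/2}\Bigl(\frac{\pi}{\sinh\varphi}\Bigr)^{1/2}e^{S_0(u)/\hbar}\sum_{n\ge0}Z_{\nu,n}(u)\hbar^n,
 \qquad Z_{\nu,0}(u)=\sum_rA_0(\varphi,r).
\]
Each $Z_{\nu,n}$ is a polynomial in $1/\sinh\varphi$ and in the derivatives of $V$ and the $A_j$ at $t=\varphi$. For $u_0=0$ we use the expansion of $G$, which continues these functions analytically. Define $\Psi_\nu(u)$ as the product of this series and $\tx/(\hbar(1-x^{-1}))$, that is,
\begin{equation}\label{eq:psi}
 \psi_{\nu,n}(u):=\frac{e^{-2\nu\pi i/c}}{1-\zeta^{-\nu}e^{-u/c}}\Bigl(\frac{\pi}{\sinh\varphi}\Bigr)^{1/2}Z_{\nu,n}(u).
\end{equation}

In the simply connected domain $\Pi$ we have $\cosh u-1/2\ne\pm1$, so $\varphi$ continues holomorphically with $\sinh\varphi\ne0$. Since $P(\varphi)=1$, the point $t=\varphi$ never meets the singularities $e^{\pm t}=e^u$ of $V$ and the $A_j$. So $\psi_{\nu,n}$ continues to $\Pi$. When $u$ passes below $\kappa$, the argument of $\varphi$ moves from $-\pi/2$ to $0$. Hence the series for $u>\kappa$ is the continuation from below of the series for $u<\kappa$.

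Part (i) now follows from Lemma~\ref{lem:reduce}, since \eqref{eq:large} and Proposition~\ref{prop:lower} show that $\tx^{-1}$ is exponentially small and that $1+|K_p(\tq)|=O(J_p(\tq))$. Part (iv) for $\Re u>0$ follows from Lemma~\ref{lem:reduce} and \eqref{eq:pref}. Its constants are uniform, so it extends to $\Re u=0$ by continuity, with $M$ and $p$ fixed.
\end{proof}

Since $V'(\varphi)=0$, the leading order of \eqref{eq:G} gives, for $u>0$,
\begin{equation}\label{eq:Ar}
 A_0(\varphi,r)=A_0(\varphi,0)\prod_{j=1}^{r}\bigl(x+x^{-1}-\zeta^je^{\varphi/c}-\zeta^{-j}e^{-\varphi/c}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:full} {\rm(ii)}]
We use the method of Chester, Friedman and Ursell for two coalescing saddle points (\cite{CFU}, \cite[Chapter~9]{Ol}). The function $V$ is holomorphic near $(t,u)=(0,\kappa)$. It equals $-t^3/3+O(t^5)$ for $u=\kappa$, and $\partial_t\partial_uV(0,\kappa)=2\sinh\kappa=\sqrt5$. Their theorem provides a coordinate $w$, holomorphic in $(t,u)$ and equal to $t+O(t^2)$ at $u=\kappa$, such that
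\[
 V=\mu_0(u)+\mu(u)w-w^3/3
\]
with $\mu_0$ and $\mu$ holomorphic. The two critical values are $\pm S_0(u)$, because $V$ is odd. Hence $\mu_0=0$ and $4\mu^3=9S_0^2$. Differentiation gives $\mu'(\kappa)=\sqrt5$. In particular, $\mu$ is real on the real axis.

Write the amplitude in the coordinate $w$ as $\mathsf a+\mathsf bw+(\mu-w^2)k(w)$, integrate the last term by parts, and repeat. By \cite{CFU}, this gives an expansion of the integral in Lemma~\ref{lem:local} in terms of the model integral and its $\mu$-derivative, uniformly in a complex neighborhood of $\kappa$. (The rotation $w\mapsto e^{i\alpha/3}w$ makes the large parameter positive.) For our two valleys, the substitution $w=\hbar^{1/3}e^{2\pi i/3}v$ evaluates the model integral:
\[
 \int e^{(\mu w-w^3/3)/\hbar}\,dw
 =\hbar^{1/3}e^{2\pi i/3}\int_{\infty e^{2\pi i/3}}^{\infty e^{-2\pi i/3}}e^{zv-v^3/3}\,dv
 =2\pi e^{\pi i/6}\hbar^{1/3}\Ai(z).
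\]
Now apply Lemma~\ref{lem:reduce} and Proposition~\ref{prop:lower}. Here $U_0=0$, and $|\Ai(z)|+|\Ai'(z)|$ is bounded below by a constant times $e^{-|z|^{3/2}}=e^{-|\mu|^{3/2}/|\hbar|}$. So in a small disk the negligible terms are absorbed in the stated errors.

At $t=0$, the factors with indices $j$ and $c-j$ in \eqref{eq:A0} cancel, so $A_0(0,0)=1-x^{-1}$. By \eqref{eq:Ar}, $\mathsf a_{\nu,0}(\kappa)=\sum_rA_0(0,r)/(1-x^{-1})=\mathcal A_\zeta(x)$.
\end{proof}

\begin{lem}\label{lem:nonzero}
We have $B(u)\ne0$ for every $u\ge0$.
\end{lem}

\begin{proof}
Note that $\beta_1\cdots\beta_c=2\cosh u-2\cosh\varphi=1$. If $u\le\kappa$, then $\varphi$ is purely imaginary, so all $\beta_j$ are positive and $B(u)>0$.

Let $u>\kappa$, and put
\[
 v_n:=\sum_{r=1}^{c}\beta_1\cdots\beta_{r-1}\,(\zeta^re^{\varphi/c})^n\qquad(n\in\Z).
\]
We must show that $v_0\ne0$. By the Vandermonde determinant, $v$ is not the zero sequence. Since $\beta_1\cdots\beta_c=1$, it satisfies
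\[
 v_{n+1}+v_{n-1}=\bigl(2\cosh(u/c)-\zeta^{-n}\bigr)v_n.
\]
The sequence $v^*_n:=\overline{v_{-n}}$ satisfies the same recurrence. If $v_0=0$, then $v^*$ is proportional to $v$. This is impossible, because $v_{n+c}=e^{\varphi}v_n$ and $v^*_{n+c}=e^{-\varphi}v^*_n$ with $\varphi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\nu=0$ and $u>0$, we have $\sum_j\log\beta_j=V'(\varphi)=0$. So \eqref{eq:A0} gives $A_0(\varphi,0)=e^{-u/2c}\prod_j\beta_j^{\,j/c}$. By \eqref{eq:psi} and \eqref{eq:Ar},
\begin{equation}\label{eq:psi00}
 \psi_{0,0}(u)=\frac{B(u)}{2\sinh(u/2c)}\Bigl(\frac{\pi}{\sinh\varphi}\Bigr)^{1/2},
 \qquad
 \mathsf a_{0,0}(\kappa)=\frac{B(\kappa)}{2\sinh(\kappa/2c)}.
\end{equation}
The first formula extends to small complex $u$. The second gives \eqref{eq:Ckappa}, since $2\sinh(\kappa/2)=1$ and $S'(\kappa)=2\pi i$. By Lemma~\ref{lem:nonzero} and continuity at $0$, we have $C_\eta(u)\ne0$.

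Let $X$ and $\hbar$ be as in \eqref{eq:X}, so that $|\hbar|\asymp p/N$, and put $M:=cN+dp$. Then $\nu=0$ and
\[
 \frac{M\hbar}{c}=u'+2p\pi i,\qquad u':=u\Bigl(1-\frac{d\hbar}{2c\pi i}\Bigr).
\]
So we may apply Theorem~\ref{thm:full} at $u'$. If $u\ne\kappa$, use (i), or (iv) together with Proposition~\ref{prop:lower}, and note that
\[
 \frac{S(u')}{\hbar}=\frac{S(u)}{\hbar}-\frac{d\,u\,S'(u)}{2c\pi i}+O(\hbar).
\]
If $u=\kappa$, use (ii). Then $z=O(\hbar^{1/3})$, $\tq^{\,p}=e^{-d\kappa/c}e^{S(\kappa)/\hbar}$, and $2\pi\Ai(0)=\Gamma(1/3)/3^{1/6}$. In both cases \eqref{eq:psi00} gives the stated formula.
\end{proof}

\section{Non-real parameters}\label{sec:rec}

We prove Theorem~\ref{thm:full} (iii) by fixing $q$ and varying the color. The asymptotics are already known near the two lines $\Im\xi=2p\pi$ and $\Im\xi=2(p+1)\pi$. They will serve as boundary values for the recurrence of Lemma~\ref{lem:rec}.

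Let $\Pi^+$ be the part of $\Pi$ with $\Im u>0$. Besides $\Psi$, we use two more series on $\Pi^+$. One is $\Psi^\flat_\nu(u):=\Psi_{\nu-d}(u-2\pi i)$. The other, $\Psi^*_\nu(u)$, is the continuation of $\Psi_\nu$ from the lower half of $\Pi$ across $(\kappa,\infty)$.

\begin{lem}\label{lem:S}
On $\Pi^+$ we have $\Re S'<0$. The exponential factors of $\Psi^\flat$ and $\Psi^*$ are $e^{-S(u)/\hbar}$ and $e^{(-S(u)+4\pi iu)/\hbar}$.
\end{lem}

\begin{proof}
Differentiating $S_0$ and using $P(\varphi)=1$, we get $e^{\pm S'}=2\cosh(u\pm\varphi)-2$. Hence $\cosh S'=2\cosh^2u-\cosh u-2$. If $\Re S'=0$, this forces $\cosh u\in[-1,-\frac12]\cup[1,\frac32]$, which does not happen in $\Pi^+$. On the upper side of the slit we have $\varphi<0$, and so $\Re S'<0$. This proves the first claim.

Since $4\mu^3=9S_0^2$, the continuation of $S_0$ across $(\kappa,\infty)$ from below is $-S_0$. This gives the factor of $\Psi^*$. For large $\Re u$ and the branch continued from below, $\varphi-u$ and $S_0'-2u$ are power series in $e^{-u}$ without constant term. So $S_0-u^2$ is $2\pi i$-periodic for this branch. It follows that $S_0(u-2\pi i)=-S_0(u)-4\pi iu-4\pi^2$ on $\Pi^+$, that is, $S(u-2\pi i)=-S(u)$.
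\end{proof}

For two families $f,f'$ of formal series, define the Casoratian
\[
 [f,f']_\nu(u):=f_\nu(u)f'_{\nu+1}(u+\hbar/c)-f_{\nu+1}(u+\hbar/c)f'_\nu(u).
\]

\begin{lem}\label{lem:Cas}
The series $\Psi$, $\Psi^\flat$ and $\Psi^*$ formally satisfy
\begin{equation}\label{eq:formal}
 f_{\nu+1}(u+\hbar/c)=R_0f_\nu(u)+R_1f_{\nu-1}(u-\hbar/c),
\end{equation}
where $R_0$ and $R_1$ are evaluated at $(\zeta^\nu e^{u/c},\zeta e^{\hbar/c^2})$. The coefficient of $\hbar^{-1}$ in $[\Psi,\Psi^\flat]_\nu$ has no zero in $\Pi^+$, and $[\Psi^*,\Psi^\flat]_\nu=0$.
\end{lem}

\begin{proof}
Take $p=1$ and $0<u<\kappa$, and insert Theorem~\ref{thm:full}~(i) into Lemma~\ref{lem:rec}. Since $e^{S(u)/\hbar}$ is exponentially large, the term $R_2$ drops out, and we get \eqref{eq:formal} for $\Psi$. It persists under analytic continuation. Its coefficients are invariant under $(u,\nu)\mapsto(u-2\pi i,\nu-d)$. So it holds for all three series.

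The Casoratian $W$ of two solutions is multiplied by $-R_1$ in one step. After $c$ steps,
\[
 W_\nu(u+\hbar)=\bigl(\rho_0(u)+\rho_1(u)\hbar+\cdots\bigr)W_\nu(u),
\]
where the $\rho_j$ are holomorphic in $\Pi^+$ and do not depend on the two solutions. Suppose that $W_\nu=e^{T(u)/\hbar}\hbar^k(w(u)+O(\hbar))$ with $w\not\equiv0$. The first two orders give
\begin{equation}\label{eq:ode}
 e^{T'}=\rho_0,\qquad e^{T'}(w'+T''w/2)=\rho_1w.
\end{equation}
By the second equation, $w$ has no zero.

For $[\Psi,\Psi^\flat]_\nu$ we have $T=0$. The coefficient of $\hbar^{-1}$ is the Casoratian at $k=0$ of the sequences
\[
 k\mapsto\psi_{\nu+k,0}(u)e^{kS'(u)/c},\qquad
 k\mapsto\psi_{\nu+k-d,0}(u-2\pi i)e^{-kS'(u)/c}.
\]
They solve the same second-order recurrence, namely the leading order of \eqref{eq:formal}. For generic $u$ neither is the zero sequence, by \eqref{eq:psi00} and Lemma~\ref{lem:nonzero}. Under $k\mapsto k+c$ they are multiplied by the distinct numbers $e^{\pm S'(u)}$. So no non-trivial combination of them vanishes for all $k\ge0$, and the Casoratian is not identically zero. By \eqref{eq:ode} it has no zero, and $\rho_0=1$.

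For $[\Psi^*,\Psi^\flat]_\nu$ we have $e^{T'}=e^{-2S'}\ne1$. By \eqref{eq:ode}, this series vanishes.
\end{proof}

\begin{lem}\label{lem:bdry}
Let $\Re u$ range over a compact subset of $(0,\infty)$, and let $\delta>0$ be small. Then, uniformly in $p$ and $u$,
\[
 \frac{J_M(q)}{J_p(\tq)}\approx
 \begin{cases}
 \Psi_\nu(u)&(\delta\le-\Im u\le3\delta),\\
 \Psi_\nu(u)+\Psi^*_\nu(u)&(\delta\le\Im u\le3\delta).
 \end{cases}
\]
\end{lem}

\begin{proof}
First let $u$ lie in the disk of Theorem~\ref{thm:full} (ii). Let $\mathcal S(z)$ be the classical asymptotic series of $\Ai(z)$, whose first term is $e^{-2z^{3/2}/3}/(2\sqrt\pi z^{1/4})$. It represents $\Ai(z)$ in closed subsectors of $|\arg z|<\pi$, while $\mathcal S(z)+\mathcal S(ze^{-2\pi i})$ does so in closed subsectors of $\pi/3<\arg z<5\pi/3$. Both expansions may be differentiated \cite[Chapter~11]{Ol}. In our case
\[
 \arg z=\tfrac23(\pi-\alpha)+\arg\mu(u),
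\]
and $\Im\mu(u)$ has the sign of $\Im u$.

For $-\pi\le\arg\mu\le0$ the first expansion applies. The resulting series equals $\Psi_\nu$ for real $u\ne\kappa$ by Theorem~\ref{thm:full} (i), and hence for $\Im u<0$. For $0<\arg\mu<\pi$ the second expansion applies. Its two terms are the continuations of the first one across $\arg\mu=0$ and across $\arg\mu=-\pi$. They give $\Psi^*_\nu$ and $\Psi_\nu$.

Away from $\kappa$ we use Theorem~\ref{thm:full} (i), and only need to check that the extra series for $\Im u>0$ is exponentially smaller. By Lemma~\ref{lem:S}, the ratio of the exponential factors of $\Psi$ and $\Psi^*$ is $e^{2S_0/\hbar}$. Near $(0,\kappa)$ we have $\Re(e^{-i\alpha}S_0)>0$ by Lemma~\ref{lem:heights} (i). On the upper side of the slit we have $\Re(e^{-i\alpha}S_0)\le0$ by the same lemma, and this function decreases strictly in the direction $e^{i\alpha}$ by Lemma~\ref{lem:S}.
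\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full} {\rm(iii)}]
Fix $\hbar$ and $p$, and put $u_m:=m\hbar/c-2p\pi i$, so that $u_M=u$. As long as $0\le\Im u_m\le2\pi$, we have $\frac12\Re u\le\Re u_m\le2\Re u$. For small $\delta$, choose $m_0<M<m_1$ with
\[
 \Im u_{m_0}=2\delta+O(\hbar),\qquad\Im u_{m_1}=2\pi-2\delta+O(\hbar).
\]
Then $m_1-m_0=O(1/|\hbar|)$, and the points $u_m$ in between stay in a compact subset of $\Pi^+$. Fix $L\ge2$ and put
\begin{align*}
 F_m&:=J_p(\tq)\Psi^{[L]}_{m-dp}(u_m),&E_m&:=\bigl|J_p(\tq)\hbar^{-1/2}e^{S(u_m)/\hbar}\bigr|,\\
 F'_m&:=J_{p+1}(\tq)\Psi^{\flat[L]}_{m-dp}(u_m),&E'_m&:=\bigl|J_{p+1}(\tq)\hbar^{-1/2}e^{-S(u_m)/\hbar}\bigr|,
\end{align*}
and $\Omega_m:=E_m+E'_m$. By Proposition~\ref{prop:lower} and \eqref{eq:large}, the product $E_mE'_m$ is exponentially large, and hence so is $\Omega_m$. By Lemma~\ref{lem:S}, $E'_m/E_m$ increases with $m$.

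By Lemma~\ref{lem:Cas}, $|F_mF'_{m+1}-F_{m+1}F'_m|\asymp E_mE'_m$. So we can write
\[
 \binom{J_m(q)}{J_{m+1}(q)}=(1+\lambda_m)\binom{F_m}{F_{m+1}}+(1+\lambda'_m)\binom{F'_m}{F'_{m+1}},
\]
and a vector with coordinates $(\lambda,\lambda')$ in this basis has length $\asymp|\lambda|E_m+|\lambda'|E'_m$. Put
\[
 \Theta:=\max_{m_0\le m\le m_1}\frac{|\lambda_m|E_m+|\lambda'_m|E'_m}{\Omega_m}.
\]
The sequences $F$, $F'$ and $J(q)$ satisfy the homogeneous recurrence up to errors $O(\hbar^LE_m)$, $O(\hbar^LE'_m)$ and $O(1)$. Hence
\begin{equation}\label{eq:step}
 |\lambda_{j+1}-\lambda_j|E_j+|\lambda'_{j+1}-\lambda'_j|E'_j=O\bigl(\hbar^L(1+\Theta)\Omega_j\bigr).
\end{equation}

At $m_1$, Lemma~\ref{lem:bdry} applied to $(p+1,u_m-2\pi i)$ gives $\lambda'_{m_1}=O(\hbar^L)$. At $m_0$, note that $J_p(\tq)\Psi^{*[L]}$ and its error bound are $O(E'_m)$ and $O(\hbar^LE'_m)$, by Lemma~\ref{lem:S} and Proposition~\ref{prop:lower}. So Lemma~\ref{lem:bdry} gives
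\[
 J_m(q)=F_m+J_p(\tq)\Psi^{*[L]}_{m-dp}(u_m)+O(\hbar^L\Omega_m)\qquad(m=m_0,m_0+1).
\]
Take the Casoratian with $F'$ and use $[\Psi^*,\Psi^\flat]=0$. We get $\lambda_{m_0}E_{m_0}=O(\hbar^L\Omega_{m_0})$.

Since $E'/E$ is increasing, we have
\[
 \Omega_jE_m/E_j\le\Omega_m\quad(j\le m),\qquad
 \Omega_jE'_m/E'_j\le\Omega_m\quad(j\ge m).
\]
Sum \eqref{eq:step} upward from $m_0$ for $\lambda$, and downward from $m_1$ for $\lambda'$. This yields $\Theta=O(\hbar^{L-1}(1+\Theta))$, and so $\Theta=O(\hbar^{L-1})$. Therefore
\[
 J_M(q)=F_M+F'_M+O(\hbar^{L-1}\Omega_M).
\]
As $L$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{Proof of the lower bound}\label{sec:lower}

We prove the two inequalities of Proposition~\ref{prop:lower}. Put $Q:=q^{-1}$, $|Q|=:e^{-\tau}$ and $z:=Q^p$. Throughout, $|z|$ is smaller than a suitable absolute constant. Define
\begin{gather*}
 \gamma_n:=\prod_{k=1}^{n}\frac1{(1-Q^k)(1-Q^{2p-k})}\quad(0\le n<p),\\
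 f_j:=\sum_{n=0}^{p-1}\gamma_nQ^{jn},\qquad D_j:=f_j-f_{j+1},\qquad\delta_j:=\gamma_{p-1}Q^{jp}.
\end{gather*}
With $\sigma:=\sigma_{p-1}(q^p,q)$, we have $\sigma_{p-1-n}(q^p,q)=\sigma\gamma_nz^n$. Hence
\begin{equation}\label{eq:A1}
 J_p=\sigma f_p,\qquad K_p=-\sigma D_p/z,\qquad\sigma\delta_p=z.
\end{equation}
Multiplying $\gamma_n(1-Q^n)(1-z^2Q^{-n})=\gamma_{n-1}$ by $Q^{jn}$ and summing, we obtain
\begin{equation}\label{eq:A2}
 D_j=z^2D_{j-1}+Q^jf_j-\delta_j.
\end{equation}

If $\tau\ge1$, then $|\gamma_n|\le3^n$. For $|z|\le1/9$ we get $|f_p|\ge1/2$, $|D_p|\le9|z|$ and $|\sigma|\ge1$. Both inequalities follow from \eqref{eq:A1}.

Now let $\tau<1$, and put $l:=\lceil1/\tau\rceil$. Then $2\le l\le2/\tau$, $1-|Q|\ge1/(2l)$ and $p\ge3l$. For $j\ge p-l$ we have $|Q|^j\le e^2|z|\le1/4$. Since $|\gamma_n|\le2^n\prod_{k\le n}(1-|Q|^k)^{-1}$, Euler's identity gives
\[
 \sum_n|\gamma_n|4^{-n}\le\prod_{k\ge0}(1-|Q|^k/2)^{-1}\le e^{2l}.
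\]
Therefore
\begin{equation}\label{eq:A3}
 |f_j|\le e^{2l}\quad(j\ge p-l),\qquad
 \sum_{j\ge p-l}|\delta_j|\le(4e^3|z|)^p\le|z|e^{-6l}.
\end{equation}

We first run \eqref{eq:A2} forward. The numbers $s_j:=|f_j|+|zD_{j-1}|$ satisfy
\[
 s_{j+1}\le|f_j|+2|D_j|\le(1+2|Q|^j)s_j+2|\delta_j|.
\]
They tend to $1$ as $j\to\infty$, and $\prod_{j\ge p}(1+2|Q|^j)\le e^{4l|z|}\le e^l$. Hence
\begin{equation}\label{eq:A4}
 |f_p|+|zD_{p-1}|\ge e^{-l}-2e^{-6l}\ge2e^{-2l}.
\end{equation}

Next we run \eqref{eq:A2} backward to show that $|zD_{p-1}|\le|f_p|$. If this fails, then by \eqref{eq:A4} the inequality
\begin{equation}\label{eq:A5}
 |D_j|\ge\max\{|f_{j+1}|,e^{-2l}\}
\end{equation}
holds for $j=p-1$. Suppose that \eqref{eq:A5} holds for some $j>p-l$. Then $|f_j|\le2|D_j|$, and \eqref{eq:A2} and \eqref{eq:A3} give
\[
 |z^2D_{j-1}|\ge(1-2e^2|z|-|z|)|D_j|\ge|zD_j|.
\]
So $|D_{j-1}|\ge|D_j|/|z|$, and \eqref{eq:A5} holds for $j-1$. By induction,
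\[
 |D_{p-l}|\ge|z|^{1-l}e^{-2l}\ge|z|^{-l/2}e^{-2l}.
\]
For $|z|<e^{-10}$ this contradicts $|D_{p-l}|\le2e^{2l}$, which follows from \eqref{eq:A3}.

Thus $|zD_{p-1}|\le|f_p|$, and $|f_p|\ge e^{-2l}$ by \eqref{eq:A4}. Then $|\delta_p|\le|zf_p|$ by \eqref{eq:A3}, and $|D_p|\le3|zf_p|$ by \eqref{eq:A2}. In view of \eqref{eq:A1}, these two inequalities say that $|J_p|\ge1$ and $|K_p|\le3|J_p|$. \qed

\end{document}
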